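\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FP}{\mathcal{FP}^{\prime}}
\newcommand{\rev}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}

\title{On a theorem of Harju, Vesti and Zamboni on primitive morphic words of finite defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In response to a question of Hof, Knill and Simon, it was shown by Harju, Vesti and
Zamboni that two morphisms conjugate to morphisms of class P suffice to generate any
primitive morphic word $y$ of finite defect: one is a primitive substitution fixing a rich
word $x$, and the other sends $x$ to $y$. We give a short proof of this theorem which starts
from the definitions and relies on no outside result. Both morphisms are read off from a
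single pair of palindromic prefixes of $y$ with the same derived word. The proof needs no
closure of a class of morphisms under composition and no separate treatment of rich words.
It includes a short proof of Durand's theorem that a primitive morphic word has finitely
many derived words.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A two-sided infinite word over a finite set of real numbers can serve as the potential of a
discrete Schr\"odinger operator on $\ell^2(\mathbb{Z})$. Hof, Knill and Simon \cite{HKS}
showed that if an aperiodic strictly ergodic subshift is {\it palindromic}, that is, has
arbitrarily long palindromes among its factors, then a generic potential in it yields purely
singular continuous spectrum. As a source of examples they introduced the morphisms of
{\it class P}, given by $a\mapsto pq_a$ with $p$ and all the $q_a$ palindromes. They asked
whether these morphisms and their mirror images account for all palindromic subshifts of
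primitive substitutions.

Write $\cP'$ for the set of morphisms conjugate to one of class P, and $\FP$ for the set of
fixed points of primitive substitutions in $\cP'$. One reading of the question, known as the
class P conjecture, is that $\FP$ contains every palindromic fixed point of a primitive
substitution. This holds for periodic words \cite{ABCD}, for binary words \cite{Tan} and for
marked substitutions \cite{LP}. Labb\'e \cite{Lab} showed that it fails for the fixed point of
\begin{equation}\label{labbe}
a\mapsto ac,\qquad b\mapsto acab,\qquad c\mapsto ab.
\end{equation}

Harju, Vesti and Zamboni \cite{HVZ} found that a second morphism repairs the statement for
words with many palindromes. A finite word $u$ has at most $|u|+1$ palindromic factors,
counting the empty word \cite{DJP}, and its {\it defect} is the amount by which it falls short
of this bound \cite{BHNR}. The defect of an infinite word is the supremum of the defects of
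its prefixes. A word is {\it rich} if all its factors have defect $0$.

\begin{thm}[Harju, Vesti, Zamboni, Theorem 2 in \cite{HVZ}]\label{main}
Every primitive morphic word $y$ of finite defect can be written as $y=f(x)$ with
$f\in\cP'$ and with $x\in\FP$ rich.
\end{thm}

The proof in \cite{HVZ}, which is the only one known to us, first treats rich words. It
derives $y$ repeatedly at its first letter until some word repeats, and composes the class P
morphisms met along the way. This requires four lemmas showing that $\cP'$ is closed under
composition. It also quotes the characterization of richness by complete returns
\cite{GJWZ} and several results of Durand \cite{Du} on derived words. Words of finite defect
are then reduced to rich ones by two results of Balkov\'a, Pelantov\'a and Starosta \cite{BPS}.

In this paper we give a direct proof. We keep from \cite{HVZ} and \cite{Du} the idea of taking
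for $x$ a derived word which repeats, but we reach it in one step. Choose two long
palindromic prefixes $p$ and $q$ of $y$ with the same derived word $x$. Let $f$ list the first
returns to $p$, and let $\sigma$ spell the first returns to $q$ in terms of those to $p$. Then
$y=f(x)$ and $\sigma(x)=x$. Moreover $q=f(r)p$ for a palindrome $r$, and
\[
f(a)p \quad\text{and}\quad \sigma(a)r \quad\text{are palindromes for every letter } a.
\]
This one property places $f$ and $\sigma$ in $\cP'$. It also makes $\sigma$ primitive as soon
as $r$ contains every letter.

Two known facts provide $p$ and $q$, and we prove both in full, by shorter routes than the
original ones. The first is Durand's finiteness theorem (Theorem~\ref{durand}), which we obtain
from a single comparison of lengths. The second (Lemma~\ref{pal}) is in substance Theorem 5.5
of \cite{BPS}, which we obtain from a single observation about palindromic suffixes. All
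citations below serve only to give credit.

\section{Preliminaries}

Alphabets are finite. The reversal of a finite word $u$ is written $\rev u$, and $u$ is a
{\it palindrome} if $u=\rev u$. A word has {\it period} $d$ if any two of its letters at distance
$d$ are equal. A {\it substitution} is a non-erasing morphism $\tau:A^*\to A^*$. It is
{\it primitive} if for some $k\geq 1$ each $\tau^k(a)$ contains every letter of $A$. An infinite
word is {\it primitive morphic} if it is the image of a fixed point of a primitive substitution
under a morphism, which we allow to be erasing.

Let $p$ be a non-empty prefix of an infinite word $y$, and suppose that $p$ recurs in $y$ with
bounded gaps. Cut $y$ at each position where an occurrence of $p$ starts. The pieces are the
{\it first returns} to $p$. Finitely many of them are distinct, and we number these
$0,1,2,\ldots$ in order of first appearance. Let $A_p$ be the set of numbers used, and let $f_p$
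be the morphism sending each number to its piece. The sequence of numbers of the successive
pieces is the {\it derived word} $\D_p(y)\in A_p^\omega$ of \cite{Du}. Thus $y=f_p(\D_p(y))$, and
the prefixes of $y$ ending in $p$ are exactly the words $f_p(u)p$ with $u$ a prefix of $\D_p(y)$.
The next lemma is standard; compare Proposition 2.6 in \cite{Du}.

\begin{lemma}\label{ret}
\begin{enumerate}
\item[\rm(a)] The word $f_p(v)p$ begins in $p$ for all $v\in A_p^*$, and $f_p$ is injective on
$A_p^*$.
\item[\rm(b)] Let $y=g(z)$, where $g$ is a non-erasing morphism defined on the letters of
$z=z_0z_1\cdots$. If an occurrence of $p$ in $y$ starts at the beginning of each block $g(z_i)$,
then there is a morphism $\lambda$ with $g=f_p\lambda$ and $\lambda(z)=\D_p(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a letter $a$, the word $f_p(a)p$ contains $p$ exactly twice, as a prefix and as a suffix.
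The first claim follows by induction on $|v|$. Hence $f_p(av)p$ begins in $f_p(a)p$, so the part
preceding its second occurrence of $p$ determines $a$. Injectivity follows, letter by letter.

(b) Each block is a product of consecutive pieces. So $\D_p(y)=v_0v_1\cdots$ with
$g(z_i)=f_p(v_i)$. By (a), $v_i$ depends only on the letter $z_i$, and we set $\lambda(z_i)=v_i$.
\end{proof}

We now prove the half of Durand's Theorem 2.5 in \cite{Du} that we need. Like Durand, we bound
the size of a morphism producing $\D_p(y)$. Here that morphism is applied to one word which does
not depend on $p$, and so no preliminary estimates on powers or on the number of first returns
are needed. The periodicity argument at the end is adapted from the proof in \cite{DHS} that
aperiodic linearly recurrent words avoid high powers.

\begin{theorem}[Durand]\label{durand}
If $y$ is primitive morphic, then each non-empty prefix $p$ of $y$ recurs with bounded gaps, and
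only finitely many of the words $\D_p(y)$ are distinct.
\end{theorem}

\begin{proof}
Write $y=\varphi(z)$, where $z$ is fixed by a primitive substitution $\tau$, and let $e$ be the
first letter of $z$. (If $e$ is the only letter, take $\tau(e)=ee$.) The words $\tau^k(e)$ are
arbitrarily long prefixes of $z$. Replacing $\tau$ by a power, we may therefore assume that each
$\tau(c)$ contains every factor of $z$ of length $2$, and hence every letter. In particular $e$
recurs with bounded gaps, so $z=\theta(z')$, where $z'=\D_e(z)$ and each $\theta(b)$ begins in
$e$. Put $h_n=\varphi\tau^n$. Then
\[
y=h_n(z)=h_n\theta(z')\qquad\text{for all } n\geq 0.
\]

It suffices to consider prefixes $p$ longer than $h_2(e)$. Choose $n\geq 0$ with
\[
|h_{n+2}(e)|<|p|\leq |h_{n+3}(e)|.
\]
All three words are prefixes of $y$. So each block $h_{n+3}\theta(b)$ begins in $p$, and $p$
recurs with bounded gaps. Lemma~\ref{ret}(b) gives a morphism $\lambda$ with
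$f_p\lambda=h_{n+3}\theta$ and $\lambda(z')=\D_p(y)$. Let $d$ be the least length of a first
return to $p$, and let $M=\max_c|h_n(c)|$.

\smallskip
\noindent\textbf{Case 1}: $d>M$. For each letter $b$ of $z'$ we have
\[
d\,|\lambda(b)|\leq |f_p\lambda(b)|=|h_n(\tau^3\theta(b))|\leq M\,|\tau^3\theta(b)|.
\]
So the total length of the words $\lambda(b)$ is at most $K=\sum_b|\tau^3\theta(b)|$, which does
not depend on $p$. Every letter of $A_p$ occurs in one of these words, so
$A_p\subseteq\{0,\ldots,K-1\}$. This leaves finitely many possibilities for $\lambda$, and hence
for $\D_p(y)=\lambda(z')$.

\smallskip
\noindent\textbf{Case 2}: $d\leq M$. Each $h_{n+1}(c)$ has length at least $M$, since $\tau(c)$
contains every letter. Thus any factor of $y$ of length $d+1$ lies in $h_{n+1}(cc')$ for some
two-letter factor $cc'$ of $z$. It therefore lies in $h_{n+1}(\tau(e))=h_{n+2}(e)$, and so in $p$.
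But $p$ has two occurrences at distance $d$, so it has period $d$. It follows that $y$ has period
$d$. Then $p$ occurs at all multiples of $d$, and nowhere else by the minimality of $d$. Hence
$\D_p(y)=000\cdots$.
\end{proof}

We recall from \cite{DJP} how palindromes are counted. Of two palindromic suffixes of a word, the
shorter is a proper prefix of the longer, and so it also occurs earlier. Appending a letter to a
word therefore creates at most one new palindrome. It creates one exactly when the resulting word
has a palindromic suffix which is {\it unioccurrent}, meaning that it occurs only once in that
word. So the defect of a finite or infinite word is the number of its non-empty prefixes having
no unioccurrent palindromic suffix. Adding a letter on the right, or by symmetry on the left,
cannot lower the defect, and so words of defect $0$ are rich.

Finally, morphisms $f,g:A^*\to B^*$ are {\it conjugate} if, possibly after exchanging $f$ and $g$,
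some word $u$ satisfies $f(a)u=ug(a)$ for all $a\in A$. We use only the following fact about
conjugacy. Its proof is that of Proposition 5.4 in \cite{BPS}.

\begin{lemma}\label{classP}
Let $f:A^*\to B^*$ be a non-erasing morphism. If there is a palindrome $p$ such that $f(a)p$ is a
palindrome for every $a\in A$, then $f\in\cP'$.
\end{lemma}

\begin{proof}
Write $p=uc\rev u$, where $c$ is a letter or is empty. The palindrome $f(a)p$ ends in $c\rev u$
and has length at least $2|uc|$. So $f(a)uc\rev u=uc\,q_a\,c\rev u$ for a palindrome $q_a$. Thus
$f(a)u=u\,cq_a$, and $a\mapsto cq_a$ is of class P.
\end{proof}

\section{Derived words and finite defect}

We prove Theorem~\ref{main} in the following form.

\begin{theorem}\label{precise}
Let $y$ be a primitive morphic word of finite defect. Then $y$ has a palindromic prefix $p$ such
that $f_p\in\cP'$, and such that $\D_p(y)$ is rich and is fixed by a primitive substitution in
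$\cP'$.
\end{theorem}

The hypothesis on the defect enters only through the next lemma; compare Remark 5.2 and
Theorem 5.5 in \cite{BPS}. The observation $(*)$ in its proof is used in Proposition 4.4 of
\cite{GJWZ} and in Lemma 4.4 of \cite{BPS}.

\begin{lemma}\label{pal}
Let $y$ be an infinite word of finite defect whose prefixes recur with bounded gaps. Then $y$ has
infinitely many palindromic prefixes, and every sufficiently long palindromic prefix $p$ has the
following properties:
\begin{enumerate}
\item[\rm(i)] a word $v\in A_p^*$ is a palindrome if and only if $f_p(v)p$ is a palindrome;
\item[\rm(ii)] $\D_p(y)$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N\geq 1$ such that every prefix $t$ of $y$ with $|t|>N$ has a unioccurrent palindromic
suffix $s(t)$. We observe:
\begin{itemize}
\item[$(*)$] If $w$ and $t$ are prefixes of $y$ with $N\leq|w|<|t|$, and $t$ ends in $w$ or
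$\rev w$, then $s(t)$ is longer than $w$. Consequently $s(t)$ begins in $\rev w$ or $w$.
\end{itemize}
Otherwise $s(t)$ would be a factor of $w$ or of $\rev w$. Being a palindrome, it would in either
case occur in the proper prefix $w$ of $t$, and so it would occur twice in $t$.

Given a prefix $w$ with $|w|\geq N$, take the shortest $t$ as in $(*)$, which exists because $w$
recurs. The copy of $\rev w$ or $w$ at the start of $s(t)$ ends before $t$ does, so by minimality
it stands at the start of $y$. Hence $t=s(t)$ is a palindromic prefix longer than $w$. This proves
the first assertion.

Now let $p$ be a palindromic prefix with $|p|\geq N$, and put $f=f_p$ and $x=\D_p(y)$. For a
non-empty prefix $u$ of $x$, apply $(*)$ with $w=p$ and $t=f(u)p$. Since $s(t)$ begins in $p$ and
is longer than $p$,
\[
s(t)=f(u')p\qquad\text{for some non-empty suffix $u'$ of $u$.}
\]
This suffix is unioccurrent in $u$, because each occurrence of $u'$ in $u$ gives one of $f(u')p$
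in $t$.

We show by induction on $a\in A_p$ that $f(a)p$ is a palindrome. Let $u$ end at the first
occurrence of $a$ in $x$, and let $b$ be the first letter of $u'$. Then $b\leq a$ by our
numbering. In the palindrome $f(u')p$, the shortest prefix containing $p$ twice is $f(b)p$, and the
shortest suffix containing $p$ twice is $f(a)p$. Since $p=\rev p$, these two words are reversals of
each other. This proves the claim directly if $b=a$, and by the induction hypothesis if $b<a$.

Thus $f(a)p=p\,\rev{f(a)}$ for each letter $a$. It follows that the reversal of $f(v)p$ is
$f(\rev v)p$ for all $v\in A_p^*$. As $f$ is injective, this gives (i). By (i), the unioccurrent
suffix $u'$ of each non-empty prefix $u$ of $x$ is a palindrome, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
By Theorem~\ref{durand} and Lemma~\ref{pal}, infinitely many palindromic prefixes of $y$ satisfy
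(i) and (ii) and have one and the same derived word $x$. In particular $x$ is rich. Fix one of
these prefixes, $p$, and put $f=f_p$ and $A=A_p$. Any longer one, $q$, begins in $p$ and therefore
ends in $p$. So $q=f(r)p$ for a prefix $r$ of $x$. Take $q$ so long that $r$ contains every letter
of $A$.

We have $y=f_q(x)$, and each occurrence of $q$ starts with an occurrence of $p$.
Lemma~\ref{ret}(b) gives a morphism $\sigma:A^*\to A^*$ with
\[
f_q=f\sigma\qquad\text{and}\qquad\sigma(x)=x.
\]
It is non-erasing because $f_q$ is. Let $a\in A$. The words
\[
f(r)p=q\qquad\text{and}\qquad f(\sigma(a)r)p=f_q(a)q
\]
are palindromes, the second by (i) for $q$. By (i) for $p$, the words $r$ and $\sigma(a)r$ are
palindromes, and so is $f(a)p$. Lemma~\ref{classP} now gives $\sigma\in\cP'$ and $f\in\cP'$.

Finally, the palindrome $\sigma(a)r$ begins in $\rev r=r$, so $r$ is a prefix of
$\sigma(a)\sigma(a)\sigma(a)\cdots$. Every letter of $A$ occurs in $r$, and hence in $\sigma(a)$.
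Thus $\sigma$ is primitive. Since $y=f(x)$, this also proves Theorem~\ref{main}.
\end{proof}

The argument covers periodic words as well. When $x=000\cdots$, a reader who requires
substitutions to be growing may replace $\sigma$ by $0\mapsto 00$.

To illustrate the construction, let $y=acabacacabacab\cdots$ be the fixed point of Labb\'e's
substitution \eqref{labbe}, and take $p=acabaca$. Then $f_p$ is given by $0\mapsto acabac$,
$1\mapsto acab$, and $x=\D_p(y)=0110101\cdots$ is the fixed point of $0\mapsto 011$,
$1\mapsto 01$. For $r=0110$, the palindromic prefix $q=f_p(r)p$ again has derived word $x$, and
\[
\sigma:\quad 0\mapsto 0110101,\qquad 1\mapsto 01101.
\]
Both $\sigma(0)r=01101010110$ and $\sigma(1)r=011010110$ are palindromes.

\end{document}
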